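# Optimal cross-over designs for full interaction models: all numbers of periods and a square-root law for exact designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study cross-over designs for total effects when direct and carry-over effects interact without restriction. For all numbers $k\ge3$ of periods and $t\ge2$ of treatments, we prove that every sequence in a universally optimal approximate design consists of runs of distinct treatments whose lengths differ by at most one. There are $t$ runs if $k\ge t^2$, and $\lfloor\sqrt k\rfloor$ or $\lceil\sqrt k\rceil$ runs otherwise. This settles a conjecture of Bailey and Druilhet. We then turn to exact designs with $n$ subjects. For fixed $k\ge5$, the least possible loss of A- or D-efficiency is of exact order $\sqrt{t/n}$, from $n=t$ up to a constant multiple of $t^3$.

## 1. Introduction

In a cross-over trial, the response to treatment $u$ may depend on the treatment $v$ given just before. The full interaction model of Sen and Mukerjee (1987) allows a separate parameter $\xi_{uv}$ for each ordered pair. If one treatment is to be chosen for prolonged use, the parameters of interest are the total effects $\phi_u=\xi_{uu}$.

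For the additive circular model, Bailey and Druilhet (2004) show that optimal sequences for total effects have about $\sqrt{2k}$ runs of nearly equal length. Kong, Yuan and Zheng (2021) and Kong, Zhang and Zheng (2022) obtain approximate and exact designs for additive cross-over and interference models. Aboukhamseen, Huda and Bose (2021) treat two periods with correlated errors, and Druilhet and Tinsson (2014) treat self and mixed carry-over effects.

For the full interaction model, the closest work is Bailey and Druilhet (2014). They reduce the search for an optimal approximate design to a maximin problem over all partitions of the periods, which they solve by computer for $k\le7$ and values of $t$ up to $30$. They observe that each treatment occupies a single run in their solutions, and conjecture that $[1\,1\,2\,2]$ generates an optimal design for $k=4$ and every $t$. They also construct efficient designs with $t(t-1)$ subjects.

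In Section 4 we prove the run structure for all $k$ and $t$, and we find the number of runs and the optimal proportions. In Section 5 we determine, up to constants, how close an exact design can come to the approximate optimum. For $k\ge5$, reaching it requires at least a constant multiple of $t^3$ subjects. With $t(t-1)$ subjects the efficiency can tend to one as $t$ grows, but not for designs that are balanced for ordered pairs of treatments.

## 2. The designs and the model

Let $d(i,p)\in\{1,\dots,t\}$ be the treatment of subject $i$ in period $p$, and put $d(i,0)=0$. The model is
$$y_{ip}=\beta_i+\xi_{d(i,p),d(i,p-1)}+\varepsilon_{ip},\qquad 1\le i\le n,\quad 1\le p\le k,$$
with fixed subject effects $\beta_i$ and uncorrelated errors of equal variance. Period effects $\alpha_p$ may be added. Unless we say otherwise, our results hold with or without them.

The information matrix $C_d$ for $\phi$ is given by
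$$x'C_dx=\min\Big\{\sum_{i,p}\big(\beta_i+\xi_{d(i,p),d(i,p-1)}\big)^2:\ \xi_{uu}=x_u\text{ for all }u\Big\},\tag{1}$$
with a free term $\alpha_p$ inside the square when there are period effects. Thus $C_d$ has zero row sums, period effects can only decrease it, and it is superadditive under unions of designs.

Write $\phi=K'\xi$, and let $Q_t$ be the centring matrix of order $t$. Let $X_s$ be the incidence matrix of $\xi$ in the sequence $s$, and let $\pi(s)$ be the proportion of subjects receiving $s$. Put $C_d[\xi]=n\sum_s\pi(s)X_s'Q_kX_s$. In an approximate design, $\pi$ is any probability distribution. We write $\mathbb E$ for expectation under $\pi$.

## 3. Information matrices for total effects

### 3.1. Condition for optimal designs

This subsection puts the method of Kushner (1997), as adapted by Bailey and Druilhet (2014), in the form that we need.

Put $\tau=1/t$, $\theta=1-\tau$ and $f_u=Q_te_u$, where $e_u$ is a unit coordinate vector. For $\gamma=(a,b,c)$, let $Z(\gamma)$ have rows
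$$z_{uu}=f_u,\qquad z_{uv}=af_u+bf_v\quad(v\ne0,u),\qquad z_{u0}=cf_u .$$
Define $h_s(\gamma)=\operatorname{tr}(Z'X_s'Q_kX_sZ)$. This is the sum of squares, about their mean, of the $k$ rows met along $s$.

**Lemma 1.** *We have $C_d\le Z'C_d[\xi]Z$. Equality holds if and only if all rows of $C_d[\xi]Z$ other than the rows $uu$ vanish and, when there are period effects, $\mathbb E\,Q_kX_sZ=0$. If $d$ is symmetric, that is, invariant under relabelling of treatments, then equality holds for some $\gamma$.*

*Proof.* Take $\xi=Zx$ and $\alpha=0$ in (1), noting that $K'Z=Q_t$. The conditions for equality are the normal equations.

For a symmetric design without period effects, consider all matrices $Z$ with zero row sums and $K'Z=Q_t$ that give equality. They form a nonempty convex set invariant under relabelling. Averaging gives an invariant member, which has the form $Z(\gamma)$. Symmetry also gives $\mathbb E\,X_sZ=0$, which is the period condition. ∎

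By the minimax theorem, we may put
$$h^*=\min_\gamma\max_s h_s(\gamma)=\max_\pi\min_\gamma\mathbb E\,h_s(\gamma).$$
Let $\gamma^*$ attain the minimum on the left. Call $\pi$ *maximin* if it attains the maximum on the right. A maximin distribution uses only sequences with $h_s(\gamma^*)=h^*$.

By Lemma 1, $\operatorname{tr}C_d\le nh^*$ for every design, and a symmetric maximin design has
$$C_d=\frac{nh^*}{t-1}Q_t .$$
We call any design with this information matrix *optimal*. By Kiefer (1975), it is universally optimal. Every optimal design is maximin.

**Proposition 2.** *A design is optimal if and only if*
$$C_d[\xi]Z(\gamma^*)=\frac{nh^*}{t-1}KQ_t$$
*and, when there are period effects, $\mathbb E\,Q_kX_sZ(\gamma^*)=0$.*

*Proof.* Either condition implies equality in Lemma 1 at $\gamma^*$; for an optimal design this follows by comparing traces. Under equality, $C_d[\xi]Z=KG$ for some $G$ with zero column sums. Then $C_d=Z'KG=G$. ∎

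We also allow $t=\infty$ in the definitions of $h_s$, $h^*$ and maximin distributions. This means that $\tau=0$ and the $f_u$ are orthonormal. For each $k$ there are still only finitely many functions $h_s$.

### 3.2. Runs

A *run* is a maximal block of consecutive periods with the same treatment. A sequence is *regular* if its runs have distinct treatments and their lengths differ by at most one.

Put
$$\sigma=a+b,\qquad \mu=1-\sigma,\qquad \kappa=k+c-\sigma,\qquad q=a^2+b^2-\tau\sigma^2 .$$
Suppose that $s$ has $j$ runs, with treatments $u_i$ and lengths $l_i$. The rows met along $s$ sum to $\sum w_if_{u_i}$, with *weights*
$$w_1=l_1-1+b+c,\qquad w_i=l_i-1+\sigma\quad(1<i<j),\qquad w_j=l_j-1+a .$$
For $j=1$ the single weight is $k-1+c$. The weights sum to $W_j=\kappa-j\mu$, and the squared norms of the rows sum to $P_j=\theta(c^2+k-j)+(j-1)q$. Therefore
$$kh_s=kP_j+\tau W_j^2-\sum_u\Big(\sum_{i:u_i=u}w_i\Big)^2.\tag{2}$$

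For any integer vector $l=(l_1,\dots,l_j)$ with sum $k$, define $F_l$ by $kF_l=kP_j+\tau W_j^2-\sum w_i^2$. Then $h_s=F_l$ when the $u_i$ are distinct. For $j\ge2$,
$$kF_l=(\text{a function of }j\text{ and }\gamma)-\sum l_i^2+2(a-c)l_1+2bl_j.\tag{3}$$

Let $H_j(\gamma)$ be the maximum of $F_l(\gamma)$ over these vectors. The weights of a maximiser differ by at most one, since otherwise moving one unit between two parts would increase $F_l$. Hence
$$H_j=U_j-V_j/k,\qquad\text{where}\quad U_j=P_j-(1/j-\tau)W_j^2/k,\quad 0\le V_j\le j/4,\quad V_3\le2/3 .$$
By (2) and the Cauchy–Schwarz inequality,
$$h_s\le P_j,\qquad h_s\le U_j,\qquad h_s\le U_j-\frac{W_j^2}{kj(j-1)}\ \text{ if the }u_i\text{ are not distinct}.\tag{4}$$

To compare consecutive values of $j$, put
$$B_j=k(a^2+b^2)-k-\mu^2+\tau\mu\,[\,2(\sigma-c)-(k-2j-1)\mu\,].$$
Expansion gives
$$\Gamma_j:=k(U_{j+1}-U_j)=\frac{\kappa^2}{j(j+1)}+B_j.\tag{5}$$

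Now shorten each of the $j$ parts of $l$ by one, and insert an interior part equal to $j$. This decreases $\sum w_i^2$ by $2\kappa-j(j+1)-\mu^2$. It therefore increases $kF_l$ by exactly
$$\begin{aligned}\Delta_j&:=2\kappa-j(j+1)+B_j\\&=\theta k-j(j+1)-1+\tau(2j+1)+2\tau(k-2j)\sigma+2c(1-\tau\mu)\\&\qquad+\big\{k(a^2+b^2)-\sigma^2-\tau(k-2j+1)\sigma^2\big\}.\end{aligned}\tag{6}$$
Thus $k(H_{j+1}-H_j)\ge\Delta_j$ for $j\ge2$, and also for $j=1$ when $\gamma=0$. Note that $\Delta_{j-1}-\Delta_j=2j-2\tau\mu^2$.

## 4. Universally optimal approximate designs

### 4.1. The optimal sequences

**Theorem 3.** *Let $k\ge3$ and $2\le t\le\infty$. Every sequence used by a maximin distribution, and hence by an optimal design, is regular. Its number of runs is $\min(t,\lfloor\sqrt k\rfloor)$ or $\min(t,\lceil\sqrt k\rceil)$.*

In particular, if $k=m^2$ and $t\ge m$, the unique optimal symmetric design is generated by $m$ runs of length $m$. The case $m=2$ is the conjecture of Bailey and Druilhet (2014, Section 5.2).

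To prove the theorem, it suffices to find $\pi$ and a minimiser $\gamma^*$ of $\mathbb E\,h_s$ such that $h_s(\gamma^*)\le\mathbb E\,h_s(\gamma^*)$ for all $s$, with strict inequality unless $s$ has the stated form.

*The case $k\ge t^2$.* Take $\gamma^*=0$, and let $\pi$ be uniform on the regular sequences with $t$ runs. Each $w_i-\tau W_t$ has mean zero, so $\mathbb E\,h_s$ is stationary at $0$.

For $j<t$ we have $\Delta_j\ge\Delta_{t-1}=\theta(k-t^2+1)>0$. The weights are nonnegative, so $h_s\le H_j<H_t$. Sequences with $j>t$ are excluded by (4), because $k\theta>t/4$. Those with $t$ runs and a repeated treatment are excluded because $(k-t)^2>t^2(t-1)/4$. Finally, (3) forces regularity. If $r$ is the remainder of $k$ modulo $t$, we obtain
$$h^*=\theta(k-t)-\frac{r(t-r)}{tk}.$$

*The case $k=3$.* Give probability $(t+2)/(5t-2)$ to $[1\,1\,2]$ and the rest to $[1\,2\,2]$. Then $\mathbb E\,h_s$ is stationary at $\gamma^*=(2t-2,\,t,\,t-2)/(5t-2)$, where both sequences have the value
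$$h^*=\frac{8(t-1)}{3(5t-2)} .$$
At this point $H_1/h^*=4t/(5t-2)\le1$ and $P_3/h^*=3(t-2)(11t-6)/\{8t(5t-2)\}<1$. For $t=\infty$, take limits.

*The case $4\le k<t^2$.* Put $m=\lfloor\sqrt k\rfloor$, $\ell=\lceil\sqrt k\rceil$ and $J=\{m,\ell\}$. Then $t\ge3$, and each $j\in J$ satisfies $2\le j\le t$ and $k\ge2j-1$. As Kong, Zhang and Zheng (2022) do for a different model, we confine the minimax point to a small region without computing it.

For $j\in J$, the quadratic part of $F_l$ depends only on $j$. It is a sum of squares about the mean of vectors that include $0$, $cf_u$ and $af_u+bf_v$, so it is positive definite. Let $\gamma^*$ minimise $\max_{j\in J}H_j$. There is then a distribution $\pi$, on the vectors $l$ attaining this maximum, such that $\mathbb E\,F_l$ is stationary at $\gamma^*$. For the rest of this subsection everything is evaluated at $\gamma^*$.

Let $w^-$ be the mean of $w_1,\dots,w_{j-1}$, and $w^+$ the mean of $w_2,\dots,w_j$. Let $\mathbb E^*$ denote expectation under $\pi$ reweighted in proportion to $j-1$. Stationarity means that
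$$k(a-\tau\sigma)=\mathbb E^*(w^+-\tau W_j),\quad k(b-\tau\sigma)=\mathbb E^*(w^--\tau W_j),\quad k\theta c=\mathbb E(w_1-\tau W_j).\tag{7}$$
Put $\rho=(j-2)/(t-2)$ and $\rho'=(j-1)/(t-1)$, so that $0\le\rho\le\rho'\le1$. Then (7) is equivalent to
$$\begin{aligned}ka&=\mathbb E^*[(1-\rho)w^++\rho\epsilon],\qquad kb=\mathbb E^*[(1-\rho)w^-+\rho\epsilon'],\\ kc&=\mathbb E[(1-\rho')w_1+\rho'(w_1-w^+)].\end{aligned}\tag{8}$$
Here $\epsilon=(w^--w_1)/(j-2)$ and $\epsilon'=(w^+-w_j)/(j-2)$, both taken as zero if $j=2$. Since the weights differ by at most one,
$$|\epsilon|,|\epsilon'|\le\tfrac12,\qquad |jw_i-W_j|\le j-1,\qquad |jw^\pm-W_j|\le1 .$$

**Lemma 4.** *Let $j_0$ be the least number of parts used by $\pi$. Then*
$$-\frac1{2k}\le a,b\le\frac2{2j_0-1},\qquad-\frac1k\le c\le\frac2{2j_0-1},\qquad|a-b|\le\frac1k,\qquad\sigma\le1 .$$
*For $j\in J$, the parts of any maximiser of $F_l$ differ by at most one. The same holds if $J$ is replaced by one of its elements.*

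*Proof.* Put $M^-=\max(0,-a,-b,-c)$. As $k\ge2j-1$, all weights are at least $-2M^-$. By (8), $kM^-\le\max(2M^-,1)$, so $M^-\le1/k$. The weights are therefore at least $-1/2$, and (8) gives $ka,kb\ge-1/2$.

Put $M=\max(0,a,b,c)$. The weights are at most $\{k-1+(2j-1)M\}/j$. By (8), either $M\le1/k$ or, for some $j$ used by $\pi$,
$$M\le\frac{k-1}{jk-2j+1}\le\frac2{2j-1}.$$
By (7), $k(a-b)=\mathbb E^*[(w_j-w_1)/(j-1)]$, which lies in $[-1,1]$.

If $j=2$, then $w^++w^-=W_2\le k-2+3M\le k$. If $j\ge3$, then $w^++w^-\le2(W_j+1)/j\le2k/3+8/9\le k$. So (8) gives $\sigma\le1$.

Finally, the numbers $w_i-l_i$ differ from one another by $0$, $|b|$, $|a-c|$ or $|a-b-c|$. Each of these is at most $2/(2j_0-1)+1/k<1$. The parts of a maximiser therefore differ by less than two. ∎

Hence $\pi$ is carried by regular sequences. Also $0\le\mu\le1+1/k$, and $W_j\ge k-j-j/k>0$ for $j<k$. We shall use
$$k(\theta-q)=\tfrac k2+k(\tfrac12-\tau)(1-\sigma^2)-\tfrac k2(a-b)^2\ \ge\ \tfrac k2-\tfrac1{2k}.\tag{9}$$
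For $k=4$ the only vector is $(2,2)$, and (8) gives
$$\gamma^*=\big(\tfrac13,\ \tfrac23-\mu,\ 1-3\mu\big),\qquad\mu=1/(6\theta)\in[\tfrac16,\tfrac14].\tag{10}$$

**Lemma 5.** *We have $H_1<H_2<\dots<H_m$.*

*Proof.* Since $0\le W_2\le W_1$ and $q\ge0$,
$$\Gamma_1=k(q-\theta)+\theta W_1^2-(\tfrac12-\tau)W_2^2\ge\tfrac12(k-1+c)^2-k>\tfrac12 .$$
The last step uses $c\ge-1/5$ if $k\ge5$, and $c>0$ if $k=4$. As $V_2\le1/2$, this gives $H_1<H_2$.

Let $m\ge3$, so that $k\ge9$ and $\tau\le1/(m+1)$. In (6) with $j=m-1$, the term in braces is at least $\sigma^2(k/2-1-k/4)\ge0$. Using $k\ge m^2$ and $\sigma,c\ge-1/k$, we get
$$\Delta_{m-1}\ge m-1-\tau(m-1)^2-2\tau-\frac2k\ge\frac{2(m-1)}{m+1}-\frac12-\frac29>0 .$$
The result follows because $\Delta_j$ decreases with $j$. ∎

**Lemma 6.** *If $s$ has $j\le\ell$ runs and some treatment occupies two of them, then $h_s<\max_JH_j$.*

*Proof.* Here $j\ge3$ and $k\ge(j-1)^2+1$. By (4) and Lemma 5, it suffices that $W_j^2>j(j-1)V_j$. For $j\ge4$ this follows from $W_j\ge j(j-3)$. For $j=3$ and $k\ge6$ it follows from $W_3\ge5/2$.

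If $j=3$ and $k=5$, then $s$ has two treatments, and we compare it with $H_2$ instead. By (9),
$$\begin{aligned}5(H_2-h_s)&\ge5(\theta-q)-V_2-(\tfrac12-\tau)(W_2^2-W_3^2)\\&=\tfrac52-\tfrac52(a-b)^2-V_2-(1-2\tau)\mu(c-\sigma)\\&\ge\tfrac{19}{10}-\tfrac65\big(\tfrac23+\tfrac15\big)>0.\qquad∎\end{aligned}$$

**Lemma 7.** *If $s$ has more than $\ell$ runs, then $h_s<H_\ell$.*

*Proof.* If $s$ has $j>t$ runs, then $h_s\le P_j\le U_t-(\theta-q)$. When $\ell=t$, this and (9) finish the proof, since $V_t\le t/4\le(k+1)/8$.

Suppose that $\ell<t$. For $j+2\le\min(t,k)$ we have $\kappa\ge(j+1)\mu$, because $W_{j+1}>0$. Hence
$$\Gamma_j-\Gamma_{j+1}=\frac{2\kappa^2}{j(j+1)(j+2)}-2\tau\mu^2\ge0 .$$
By (4), it is therefore enough to prove that $\Gamma_\ell<-V_\ell$. There are three cases.

(a) *The distribution $\pi$ uses a vector with $m=\ell-1$ parts.* Then $H_m\ge H_{m+1}$, so $\Delta_m\le0$. By (5) and (6),
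$$\Gamma_{m+1}\le\frac{\kappa^2}{(m+1)(m+2)}-2\kappa+m(m+1)+\frac{2\mu^2}{m+2}.$$
Here $\kappa=k-1+c+\mu<(m+1)^2$, and the right side decreases with $\kappa$ in this range.

If $m\ge3$, then $c\ge-1/10$ and $1/5\le\mu\le11/10$, so $\kappa\ge m^2$. Thus
$$\Gamma_{m+1}\le-\frac{m(2m^2-m-2)}{(m+1)(m+2)}+\frac12\le-\frac{13m}{20}+\frac12<-\frac{m+1}4 .$$

If $m=2$, put $x=\kappa-4<5$. Then $\Gamma_3\le-\frac23-\frac43x+\frac1{12}x^2+\frac12\mu^2$, so it suffices that $x>6\mu^2/11$. For $k\ge6$ this holds because $x\ge\mu+5/6$.

For $k=5$ we have $x\ge\mu-1/5$, which suffices when $3/10\le\mu\le6/5$. Moreover, $\max\{1,2(W_3+1)/3\}\le W_2$, so (8) gives $5\sigma\le W_2=3+c+\sigma$. This says that $x\ge1-3\mu$, which suffices when $\mu\le3/10$.

(b) *The distribution $\pi$ uses only $j=\ell\ge3$ parts.* Lemma 4 gives $W_j\le k-j+2$. Thus $w^\pm\le k/j$, and $|a|,|b|\le1/j$ by (8). Put $z=\sigma-c$. Since $1+\tau(k-2j-1)\ge0$, equation (5) gives
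$$\Gamma_j\le\frac{(k-z)^2}{j(j+1)}-k+k(a^2+b^2)+2\tau\mu z .$$
We claim that
$$-\Gamma_j\ge g(k):=k-\frac{k^2}{j(j+1)}-\frac{2k}{j^2}.\tag{11}$$
If $z\ge0$, this follows from $2k-z\ge4j-3\ge2\mu j$ and $\tau\le1/(j+1)$.

Suppose that $z<0$. We have $w^+\ge(W_j-1)/j>0$, so (8) gives
$$k(c-a)=\mathbb E[w_1-w^+-(\rho'-\rho)w^+-\rho\epsilon]\le\tfrac32 .$$
Hence $-z\le2/k$ and $(k-z)^2\le k^2+k$. Also $-1/k\le\sigma<c$, so Lemma 4 gives $a^2+b^2\le5/\{2(2j-1)^2\}\le1/j^2$. This proves (11).

The function $g$ is concave, and $g(j)>j/4$. For $j\ge4$ we have $g(j^2)=j^2/(j+1)-2>j/4$. For $j=3$ we have $g(8)=8/9>3/4$. This leaves only $k=9$, where $g(9)=1/4$. There the three parts are equal, so the weights differ by at most $\frac25+\frac19$. Hence $V_3\le\frac23(23/45)^2<1/4$.

(c) *The case $k=4$.* Substitution of (10) gives $\Gamma_2+V_2=\frac{16}9-\frac{85}6\mu+\frac{50}3\mu^2$. This is convex in $\mu$, and negative at $1/6$ and at $1/4$. ∎

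Lemmas 4–7 show that $h_s\le\max_JH_j=\mathbb E\,h_s$ for every $s$, with equality only if $s$ is regular and its number of runs lies in $J$. This completes the proof of Theorem 3.

### 4.2. Determination of optimal proportions

Optimal proportions for $k=3$ and for $k\ge t^2$ were given above, so let $4\le k<t^2$. Take $j\in J$ with $(k,j)\ne(5,3)$, so that $k\ge2j$. Let $r$ be the remainder of $k$ modulo $j$, and call a run *long* if its length exceeds $k/j$.

If $j=t$ or $r=0$, let $d_j$ be uniform on the regular sequences with $j$ runs. Otherwise, consider the following symmetric designs on those sequences.

- If $r=1$, the long run comes first with probability $\lambda$ and last otherwise. Put $\psi=a-b-c$.
- If $r\ge2$, the last run is long, and the first is long with probability $\lambda$. The other long runs occupy any interior positions. Put $\psi=a-c$.

The solution of the three linear equations (7) is affine in $\lambda$, and hence so is $\psi$. Define $d_j$ by taking for $\lambda$ the point of $[0,1]$ nearest to the zero of $\psi$. In every case, let $\gamma_j$ be the solution of (7) for $d_j$.

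**Proposition 8.** *The design $d_j$ is optimal if and only if $H_j(\gamma_j)=\max_{i\in J}H_i(\gamma_j)$. If this fails, no optimal design uses only sequences with $j$ runs.*

*Proof.* We show that $(d_j,\gamma_j)$ solves the minimax problem restricted to $j$ runs. Both statements then follow, because $\mathbb E\,h_s$ has a unique minimiser.

For $j=t$, the function $\mathbb E\,h_s$ is stationary at $0$, as before. For $j<t$, apply Lemma 4 with $J$ replaced by $\{j\}$. This settles $r=0$. In general all runs have length at least two, so (8) gives
$$(t-2)kb=\mathbb E[(t-j)w^-+w^+-w_j]\ge1-\frac3{2k}-\frac{j-2}{j-1}>0 .$$
By (3), the last run is at least as long as every interior run. The restricted optimum therefore lies in the family above. By (3) again, $\min_\gamma\mathbb E\,h_s$ is a strictly concave quadratic in $\lambda$, with derivative $2\psi/k$. ∎

When no $d_j$ is optimal, the problem still has bounded size. By (3), $\mathbb E\,h_s$ depends only on the mean number of runs and the mean lengths of the first and last runs. It remains to maximise a concave rational function of these three numbers. By Carathéodory's theorem, four classes of sequences suffice. The next result shows that both numbers of runs are rarely needed.

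**Proposition 9.** *Let $m^2<k<(m+1)^2\le t^2$ with $m\ge2$, and put*
$$T=k\Big(1-\frac1t\Big)-m(m+1)+1+\frac{2m}t\Big(1-\frac mt\Big).$$
*There is an absolute constant $c_0$ such that optimal designs use only $m$ runs if $T<-c_0/m$, and only $m+1$ runs if $T>c_0/m$.*

*Proof.* At $\gamma^*$ the weights are $m+O(1)$, and $\rho,\rho'=m/t+O(1/m)$. By (8), each of $a,b,c$ equals $1/m-1/t+O(m^{-2})$. So $\Delta_m=T+O(1/m)$ by (6).

A maximiser with $m+1$ parts has a part equal to $m$. By (3), moving that part to the interior changes $kF_l$ by $O(1/m)$. Reversing the operation that defines $\Delta_m$ now gives $k(H_{m+1}-H_m)=\Delta_m+O(1/m)$. ∎

Thus, for large $m$ and each $t$, at most one $k$ between $m^2$ and $(m+1)^2$ needs both numbers of runs.

## 5. Optimal and efficient exact designs

### 5.1. Optimal designs of reduced size

**Proposition 10.**

1. *Let $k\ge t^2$, and let $r$ be the remainder of $k$ modulo $t$. Without period effects, an optimal design with $n$ subjects exists if and only if there is a $2$-design with $t$ points and $n$ blocks of size $r$. (For $r\le1$ this requires only equal replication.) With period effects, $tn$ subjects then suffice.*
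2. *If $k=m^2$ with $3\le m\le t$, and $t-1$ is a prime power, then there is an optimal design with $t(t-1)(t-2)$ subjects.*
3. *There is always an optimal approximate design with at most $t^2(t+1)+kt+1$ different sequences.*

*Proof.* (1) Let $x_s$ be the indicator vector of the treatments with long runs in $s$. At $\gamma^*=0$ the mean row along $s$ is $Q_tx_s/k$. Summing the rows $u0$ in Proposition 2 shows that the blocks $x_s$ are equireplicate. Then $C_d$ is a multiple of $Q_t$ minus $k^{-1}Q_t(\sum x_sx_s')Q_t$, so the blocks form a $2$-design.

Conversely, give every subject the treatments in the order $1,\dots,t$, with long runs prescribed by the blocks. Each nuisance parameter $\xi_{uv}$ that occurs then occurs once in every subject. So equality holds in Lemma 1, and the design is optimal. Taking all $t$ cyclic relabellings gives the period condition.

(2) Relabel one optimal sequence by every element of the sharply triply transitive group $\mathrm{PGL}_2(t-1)$. This group has the same orbits as the symmetric group on the entries $(uv,w)$ of $C_d[\xi]Z$. The equations of Proposition 2 therefore hold as they do for the symmetric design.

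(3) Apply Carathéodory's theorem to those equations. ∎

### 5.2. The square-root law

Let $\mathit{eff}_A(d)$ and $\mathit{eff}_D(d)$ be the harmonic and geometric means of the $t-1$ eigenvalues of $C_d$ on contrasts, each divided by $nh^*/(t-1)$. Then $\mathit{eff}_A\le\mathit{eff}_D\le1$.

**Theorem 11.** *For each $k\ge5$ there are positive constants $c_1,\dots,c_4$, depending only on $k$, with the following properties.*

1. *If $t\le n\le c_3t^3$, every exact design with $n$ subjects has $\mathit{eff}_D\le1-c_1\sqrt{t/n}$.*
2. *If $t\le n\le t^3$, some exact design with $n$ subjects has $\mathit{eff}_A\ge1-c_2\sqrt{t/n}$.*
3. *Let $t$ be sufficiently large and $n=t(t-1)$. If all ordered pairs of distinct treatments occur equally often in consecutive periods, then $\mathit{eff}_D\le1-c_4$.*

The order $t^3$ in part 1 cannot be increased in general, by Proposition 10. The condition $k\ge5$ cannot be dropped, since $t(t-1)$ subjects suffice for optimality when $k=4$. Part 3 applies to the designs of Bailey and Druilhet (2014, Section 5.6), whereas part 2 gives efficiency $1-O(t^{-1/2})$ with the same number of subjects.

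In the rest of this section, implied constants depend only on $k$. Write $h_s^\circ$, $h^\circ$, $\pi^\circ$ and $\gamma^\circ=(a,b,c)$ for the quantities belonging to $t=\infty$. The difference $h_s^\circ-h_s$ is $1/t$ times a nonnegative quadratic in $\gamma$ that does not depend on $t$. Since $\gamma^*$ is bounded,
$$h^\circ-O(1/t)\le h^*\le h^\circ.\tag{12}$$
Call a sequence *good* if it is regular and has at least three runs.

**Lemma 12.** *We have $a,b>0$ and $c\ge0$. There are $\eta>0$ and $\gamma'$ such that $h_s^\circ(\gamma')\le h^\circ-2\eta$ whenever $s$ is not good.*

*Proof.* As $\rho=\rho'=0$, the first step in Lemma 4 gives $kM^-\le2M^-$. So $a,b,c\ge0$. Then $w^\pm\ge1/2$, and (8) gives $a,b>0$.

Suppose that the second statement fails. By the minimax theorem and Theorem 3, some maximin distribution uses only regular sequences with two runs. Thus $k\le8$, and (7) gives
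$$a=\frac{\mathbb E\,l_2-1}{k-1},\qquad b=c=\frac{\mathbb E\,l_1-1}{k-2}.$$
If $k\ge6$, these are at least $1/3$. Then $\Delta_2\ge-1+2\sigma^2+2c>0$, a contradiction.

If $k=5$, then $a<b+c$, so (3) forces $l=(2,3)$ and $\gamma^\circ=(\frac12,\frac13,\frac13)$. But then $F_{(2,1,2)}=76/45>5/3=F_{(2,3)}$, again a contradiction. ∎

*Proof of parts 1 and 3 of Theorem 11.* Put $G=h^*\mathit{eff}_D(d)$, so that $nG\le\operatorname{tr}C_d$. Define $L(\gamma)$ like $Z(\gamma)$, with $e_u$ in place of $f_u$. By (1), $C_d\le L'C_d[\xi]L$. The trace of the right side is the sum of $h_s^\circ(\gamma)$ over the subjects.

Taking $\gamma=\gamma'$ shows that there is $\epsilon_0>0$ such that $G\le h^\circ-\eta$ if fewer than $\epsilon_0n$ subjects have good sequences. So assume that at least $\epsilon_0n$ do, and take $\gamma=\gamma^\circ$.

Call a treatment *heavy* if it occupies more than $\Lambda n/t$ runs in the design, where $\Lambda$ is a constant to be chosen. There are at most $kt/\Lambda$ heavy treatments.

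Suppose first that the second run has a heavy treatment for at least $\epsilon_0n/2$ good subjects. For such a subject, that treatment's coordinate of the rows of $L$ takes both values $0$ and $a$. So the subject contributes at least $a^2/2$ to the corresponding diagonal entry of $L'C_d[\xi]L$.

Let $\Omega$ be diagonal, with entries $1/2$ at heavy treatments and $1$ elsewhere. Then $\operatorname{tr}(\Omega C_d)\le n(h^\circ-\epsilon_0a^2/8)$. By interlacing, the compression of $\Omega$ to the contrasts has determinant at least $2^{-kt/\Lambda}$. The arithmetic–geometric mean inequality gives
$$G\le2^{2k/\Lambda}(h^\circ-\epsilon_0a^2/8).$$
Fix $\Lambda$ so large that this constant is less than $h^\circ$.

In the remaining case, for $v$ not heavy, let $M_{uvw}$ count the good subjects whose first three runs have treatments $u,v,w$. Then $\sum M_{uvw}\ge\epsilon_0n/2$. Let $N_{uv}$ count all changes from $u$ to $v$ in the design. Over these changes, sum the differences between the row of $L$ and the subject's mean row, and call the sum $R_{uv}$.

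Subtract $R_{uv}/N_{uv}$ from the row of $L$ belonging to this change, keeping the subject effects fixed. By (1),
$$\operatorname{tr}C_d\le nh^\circ-\sum_{N_{uv}>0}\|R_{uv}\|^2/N_{uv}.$$
All entries of $L$ are nonnegative, so there is no cancellation in the coordinates of $R_{uv}$ other than $u$ and $v$. A subject counted by $M_{uvw}$ contributes at least $a/k$ to coordinate $w$ of $-R_{uv}$, and at least $b/k$ to coordinate $u$ of $-R_{vw}$. Hence
$$n(h^\circ-G)\ge\frac{\min(a,b)^2}{k^2}\,S,\qquad S=\sum_{M_{uvw}>0}M_{uvw}^2\Big(\frac1{N_{uv}}+\frac1{N_{vw}}\Big).$$

The $M_{uvw}$ are integers, so $S\ge2\sum M_{uvw}^{3/2}(N_{uv}N_{vw})^{-1/2}$. The middle treatments are not heavy, so $\sum N_{uv}N_{vw}\le\Lambda kn^2/t$. By Hölder's inequality,
$$S\ge\frac{2\,(\sum M_{uvw})^{3/2}}{(\sum N_{uv}N_{vw})^{1/2}}\ge\frac{2(\epsilon_0/2)^{3/2}}{\sqrt{\Lambda k}}\sqrt{nt}.$$
In all cases, therefore, $h^\circ-G$ is at least a positive constant times $\sqrt{t/n}$ when $n\ge t$. For $n\le c_3t^3$ with $c_3$ small, this dominates the error in (12). Part 1 follows.

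In part 3 we have $N_{uv}\le k$, so $S\ge\epsilon_0n/k$. Thus $h^\circ-G$ is bounded away from zero in all cases, and (12) finishes the proof. ∎

The construction for part 2 uses only about $\sqrt{nt}$ different changes of treatment, each about $\sqrt{n/t}$ times.

*Proof of part 2 of Theorem 11.* Put $r=\lfloor\sqrt{n/t}\rfloor-1$. By increasing $c_2$, we may assume that $r$ is large.

*Step 1: the design.* Regard the treatments as residues modulo $t$. Choose independent uniform residues $\delta_g$, indexed by *labels* $g\in\mathbb Z_r$. To each $y\in\mathbb Z_r$ assign a vector $l(y)$ of run lengths used by $\pi^\circ$, so that each $l$ is assigned $r\pi^\circ(l)+O(1)$ times.

For $(x,y)\in\mathbb Z_r^2$, form a base sequence with blocks of lengths $l(y)$ and treatments
$$u_1=t,\qquad u_{i+1}=u_i+\delta_{x+iy}.$$
Give the label $x+iy$ to the first period of block $i+1$, and an extra label $*$ to period $1$. Let $d_1$ consist of the $t$ translates of every base sequence.

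Let $d_2$ consist of $[1\,1\,u\cdots u]$ and $[u\,u\,1\cdots1]$ for all $u\ne1$. Keeping only periods $2$ and $4$ in (1) gives $x'C_{d_2}x\ge\sum_u(x_u-x_1)^2$, even with period effects. So $C_{d_2}\ge Q_t$.

Together the two designs have at most $t(r^2+2)\le n$ subjects. Add arbitrary subjects to obtain $d$. Then $C_d\ge C_{d_1}+Q_t$.

*Step 2: the eigenvalues.* The matrix $C_{d_1}$ is circulant. Let $\lambda_\chi$ be its eigenvalue for a nontrivial character $\chi$ of $\mathbb Z_t$, and use the Hermitian version of (1) with $\xi_{uu}=\chi(u)$. By averaging over translations, we may choose a minimiser that is multiplied by $\chi(v)$ under translation by $v$. Its period effects vanish. Thus $\lambda_\chi$ is at least the minimum of
$$\Psi(\zeta)=\sum_{\text{base sequences}}\|Q_kz\|^2$$
over complex numbers $\zeta_*$ and $\zeta_g$. Here $z$ has entry $\zeta_*$ in period $1$, entry $\zeta_g\chi(u_i)$ in the first period of block $i+1$ if its label is $g$, and entry $\chi(u_i)$ in the later periods of block $i$. Coincidences or zeros among the $\delta_g$ only impose constraints on $\zeta$, so they do not affect this lower bound.

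Let $\zeta^\circ_*=c$ and $\zeta^\circ_g=a\chi(\delta_g)+b$. Write $z_\bullet$ for the mean of $z$. For each label $g$, including $*$, let $N_g$ be the number of periods with that label in the base sequences. Let $R_g$ be the sum of $\chi(-u_i)(z_p-z_\bullet)$ over these periods $p$ at $\zeta^\circ$, where $i=1$ for the label $*$. Then $N_*=r^2$, $N_g\ge r$ and $|R_g|=O(N_g)$.

Every base sequence has an unlabelled period, and $\|Q_kv\|^2\ge\|v\|^2/k$ for any vector $v$ with a zero entry. Completing the square about $\zeta^\circ$ therefore gives
$$\lambda_\chi\ge\Psi(\zeta^\circ)-k\sum_g|R_g|^2/N_g=:r^2Y .$$

*Step 3: the mean of $Y$.* From now on, expectations are over the $\delta_g$. Call $y$ *generic* if $iy\ne0$ in $\mathbb Z_r$ for $0<i<k$. All but $O(1)$ values are generic. For generic $y$, the labels in a base sequence are distinct, so the random variables $\chi(u_i)$ are orthonormal. The expectation of $\|Q_kz\|^2$ is then $F_{l(y)}(\gamma^\circ)=h^\circ$. Hence $\mathbb E\,\Psi(\zeta^\circ)=r^2h^\circ+O(r)$.

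Fix $g\in\mathbb Z_r$. For each $y$ and $i$, exactly one $x$ satisfies $x+iy=g$. Since $z_\bullet=k^{-1}\sum w_i\chi(u_i)$,
$$R_g=\sum_{y,i}\Big[\Big(a-\frac{w_{i+1}}k\Big)\chi(\delta_g)+b-\frac{w_i}k\Big]-\sum_y\Big[\sum_i\sum_{i'\ne i,i+1}\frac{w_{i'}}k\chi(u_{i'}-u_i)\Big].$$
The first sum is $O(1)$, by (7) with $\tau=0$.

In the second sum, the term indexed by $y$ is bounded. It depends only on $\delta_g$ and the $\delta_{g+iy}$ with $0<|i|<k$. Given $\delta_g$, a generic term has mean zero and is uncorrelated with all but $O(1)$ of the other terms. Therefore $\mathbb E|R_g|^2=O(r)$.

Similarly, (7) shows that $R_*$ is $O(r)$ plus a sum of at most $r^2$ bounded terms of mean zero. Each base sequence shares a label in $\mathbb Z_r$ with $O(r)$ others, so $\mathbb E|R_*|^2=O(r^3)$. It follows that $\mathbb E\,Y=h^\circ+O(1/r)$.

*Step 4: concentration.* Changing one $\delta_g$ alters $O(r)$ base sequences. It changes $\Psi(\zeta^\circ)$ by $O(r)$, and the absolute changes in all the $R_{g'}$ sum to $O(r)$. So $Y$ changes by $O(1/r)$. The bounded differences inequality (McDiarmid, 1989) gives
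$$\Pr(|Y-\mathbb E\,Y|\ge s)\le2e^{-c'rs^2}$$
for some $c'>0$. Thus $\mathbb E(Y-h^\circ)^2=O(1/r)$, and $\Pr(Y<h^\circ/2)$ is exponentially small in $r$.

When $Y\ge h^\circ/2$, use
$$\frac1Y=\frac1{h^\circ}-\frac{Y-h^\circ}{(h^\circ)^2}+\frac{(Y-h^\circ)^2}{(h^\circ)^2Y}.$$
Otherwise, use $\lambda_\chi+1\ge1$. As $Y$ is bounded, we obtain
$$\mathbb E\,\frac{r^2}{\lambda_\chi+1}\le\frac1{h^\circ}+O(1/r),$$
uniformly in $\chi$.

Average over $\chi$. For some choice of the $\delta_g$, the harmonic mean of the $\lambda_\chi+1$ is at least $r^2h^\circ(1-O(1/r))$. By (12),
$$\mathit{eff}_A(d)\ge\frac{(t-1)r^2}{n}\,(1-O(1/r))=1-O(1/r)-O(1/t).$$
Since $n\le t^3$, both errors are $O(\sqrt{t/n})$. ∎

## 6. Examples

### 6.1. 4 and 5 periods

For $k=4$, the sequence $[1\,1\,2\,2]$ gives $h^*=(7t-8)/\{6(t-1)\}$ for every $t$.

For $k=5$ and $3\le t\le5$, the design $d_2$ of Section 4.2 gives proportion $(12-2t)/(11t-6)$ to $[1\,1\,1\,2\,2]$. This reproduces the values $2/9$, $2/19$ and $2/49$ computed by Bailey and Druilhet (2014).

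### 6.2. 6 periods

Optimal proportions need not be rational. Take $k=6$ and $t=3$. Theorem 3 leaves only $[1\,1\,1\,2\,2\,2]$ and $[1\,1\,2\,2\,3\,3]$. If the second class has proportion $\lambda$ and $x=5+6\lambda$, then
$$\min_\gamma\mathbb E\,h_s=2+\frac{(11-x)(29x^2-104x+11)}{3x(-x^2+196x-91)} .$$
This concave function is maximised at the root in $(6,7)$ of
$$5261x^4-2968x^3-188250x^2+47432x-11011,$$
which gives $\lambda\approx0.19$. Since $5261$ is prime, the rational root test shows that this root is irrational. So no exact design attains the approximate optimum here, whatever the number of subjects.

### 6.3. 8 periods

Let $t\ge4$ and put $N=290t^2-502t+80$. The design $d_3$ gives proportion $(169t^2+133t-1200)/N$ to $[1\,1\,1\,2\,2\,3\,3\,3]$ and the rest to $[1\,1\,2\,2\,2\,3\,3\,3]$. Here $a=c=(76t^2-260t+80)/N$ and $b=t(73t-235)/N$. These are positive, so (6) gives $\Delta_2\ge1-3\tau>0$. By Proposition 8, $d_3$ is optimal for every $t\ge4$.

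### 6.4. Comments

Theorem 11 gives the order of the efficiency loss, but we have not determined the best constants. It concerns large $t$, and does not show that the designs in its proof improve on the known designs for small $t$. Correlated errors are not covered.
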